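\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[breakable]{tcolorbox}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\eps}{\varepsilon}

\title{The Cost of Tree Diagrams}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Off-shell recursion computes a cyclic-ordered tree amplitude with $n$ legs in $O(n^3)$ operations.
We lower the exponent to that of matrix multiplication, $\omega\le 9/4$, for all helicities and without approximation.
The exponent $\omega$ is optimal if the propagators are treated as independent variables.
We then show that every polynomial with a small arithmetic circuit and small degree is a factorisation limit of a gluon helicity amplitude in four dimensions.
These amplitudes have closed formulae of size $n^{O(\log n)}$, but none of polynomial size and bounded depth.
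Formulae of polynomial size and arbitrary depth would imply that the complexity classes VP and VF coincide.
\end{abstract}

\noindent\textbf{Keywords:} Feynman diagrams, tree amplitudes, recurrence relations, matrix multiplication, algebraic complexity

\section*{Objectives}
We address three questions:
\begin{itemize}
\item Can tree diagrams be summed at less than cubic cost?
\item What is the best possible exponent?
\item How compact can an analytic formula for a gluon amplitude be?
\end{itemize}

\section{Introduction}

Colour decomposition reduces gluon scattering at tree level to cyclic-ordered primitive amplitudes $A_n$.
The review \cite{Weinzierl} singles out two methods to compute them.
For numerical work it recommends the off-shell recursion of Berends and Giele \cite{BG}.
The best versions of this recursion scale as $n^3$, and this is still the scaling quoted for current programs \cite{Frederix}.
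For analytic work it recommends on-shell recursion \cite{BCFW}, which in general produces exponentially many terms.

We improve both bounds and study how much further one can go.
Theorem~\ref{thm:upper} replaces $n^3$ by $n^{9/4+\delta}$ for any $\delta>0$.
Theorem~\ref{thm:lower} shows that, for independent propagators, any further gain in the exponent requires faster matrix multiplication.
Theorem~\ref{thm:universal} concerns the physical on-shell amplitudes in four dimensions.
It shows that they are universal for polynomial-size arithmetic computation, and this limits the possible closed formulae.

The upper bounds use known tools.
The divide-and-conquer scheme is Valiant's parsing algorithm \cite{Valiant} in the arrangement of Okhotin \cite{Okhotin}.
It has recently been used to count triangulations with prescribed diagonals \cite{Afshani}, which is essentially our toy model.
Our task is to bring momentum-dependent Feynman rules into the required form.
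Most of the new work lies in Theorems~\ref{thm:lower} and~\ref{thm:universal}.
The closest earlier hardness result for amplitudes is due to Zhang \cite{Zhang}, who uses kinematic limits to relate colour sums and graviton amplitudes to the class VNP.
That result is an obstruction to polynomial-size circuits.
We consider a single primitive amplitude, for which such circuits exist.

By cost we mean the number of operations $+,-,\times,\div$ on complex numbers in a straight-line program, also called a circuit.
A circuit only has to be valid for generic input.
A formula is a circuit in which no intermediate result is used twice.
The exponent $\omega$ is the infimum of all $\alpha$ such that $m\times m$ matrices can be multiplied at cost $O(m^\alpha)$.
It is known that $2\le\omega\le 9/4$ \cite{OpenAI,Dogan}.

\section{A toy model}
\label{sect:toy}

Let us write the outgoing momenta as $p_i=x_i-x_{i-1}$, with indices modulo $n$.
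The dual points $x_0,\dots,x_{n-1}$ are the vertices of a polygon.
A planar tree diagram is a dissection of this polygon by non-crossing diagonals.
The diagonal $(i,j)$ carries the momentum $P_{ij}=x_j-x_i$ and the propagator $w_{ij}=1/P_{ij}^2$.
Up to a constant, the cyclic-ordered amplitude of scalar $\phi^p$-theory is
\begin{equation}
 \Phi_n^{(p)}(w)=\sum_{\text{dissections into $p$-gons}}\;\;\prod_{\text{diagonals }(i,j)} w_{ij}.
\end{equation}
For $p=3$ the off-shell recursion reads
\begin{equation}
\label{eq:toy}
 J_{i,i+1}=1,\qquad J_{ij}=w_{ij}\sum_{i<k<j}J_{ik}J_{kj}\quad (j\ge i+2).
\end{equation}
If we set $w_{0,n-1}=1$, then $\Phi^{(3)}_n=J_{0,n-1}$.
The sum in eq.~(\ref{eq:toy}) is an entry of $J^2$, where $J$ is viewed as a strictly upper triangular matrix.
We cannot simply square this matrix, since its entries only become available during the calculation.
Valiant's scheme overcomes this difficulty.
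We state it for several matrices and include the short proof.

\begin{lemma}
\label{lem:valiant}
Fix $d$ and $\alpha>\omega$. Let $U^1,\dots,U^d$ be strictly upper triangular $n\times n$ matrices with
\begin{equation}
\label{eq:system}
 (U^1_{ij},\dots,U^d_{ij})=F_{ij}(S_{ij}),\qquad S^{ab}_{ij}=\sum_{i<k<j}U^a_{ik}U^b_{kj},
\end{equation}
where each $F_{ij}:\mathbb C^{d\times d}\to\mathbb C^d$ can be evaluated at cost $O(1)$.
Then all $U^a$ can be computed at cost $O(n^\alpha)$.
\end{lemma}

\begin{proof}
Padding with $F_{ij}=0$, we may assume that $n$ is a power of two.
All sums $S_{ij}$ are initialised to zero.
Let $A<B$ be two intervals of indices whose common length is a power of two.
We call the pair $(A,B)$ ready if the $U^a$ are known on $A\times A$ and on $B\times B$, and if on $A\times B$ the sums $S_{ij}$ contain exactly the terms with $k$ strictly between $A$ and $B$.
For a ready pair the following procedure finds the $U^a$ on $A\times B$.

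\begin{tcolorbox}[breakable]
Completion of a ready pair $(A,B)$:

If $A=\{i\}$ and $B=\{j\}$, evaluate $F_{ij}(S_{ij})$.
Otherwise halve the intervals, $A_1<A_2<B_1<B_2$, and proceed as follows, updating $S^{ab}$ for all $a,b$.
\begin{enumerate}
\item Complete $(A_2,B_1)$.
\item Add $U^a_{A_1A_2}U^b_{A_2B_1}$ to $S^{ab}_{A_1B_1}$. Complete $(A_1,B_1)$.
\item Add $U^a_{A_2B_1}U^b_{B_1B_2}$ to $S^{ab}_{A_2B_2}$. Complete $(A_2,B_2)$.
\item Add $U^a_{A_1A_2}U^b_{A_2B_2}+U^a_{A_1B_1}U^b_{B_1B_2}$ to $S^{ab}_{A_1B_2}$. Complete $(A_1,B_2)$.
\end{enumerate}
\end{tcolorbox}

Each step multiplies only known blocks and adds exactly the terms which make the next pair ready.
Correctness follows by induction.
For intervals of length $m$ the cost satisfies $C(m)=4C(m/2)+O(m^\alpha)$.
Since $\alpha>2$, we have $C(m)=O(m^\alpha)$.

To solve eq.~(\ref{eq:system}) on an interval, we first solve it on both halves.
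The halves are adjacent and hence form a ready pair, which we complete.
The total cost satisfies $C'(n)=2C'(n/2)+O(n^\alpha)$, so $C'(n)=O(n^\alpha)$.
\end{proof}

\section{Feynman rules in matrix form}
\label{sect:rules}

Let us now turn to gluons in Feynman gauge.
We absorb constants into the normalisation of the currents and write $J^\mu_{i-1,i}=\eps_i^\mu$ and $J^\mu_{ij}=w_{ij}\hat J^\mu_{ij}$ for $j\ge i+2$.
The amputated current $\hat J_{ij}$ is a sum over all splittings of $(i,j)$ into two or three consecutive pieces, joined by the vertices
\begin{align}
 V_3&=\big((P_1+2P_2)\cdot J_1\big)J_2-\big((2P_1+P_2)\cdot J_2\big)J_1+(J_1\cdot J_2)(P_1-P_2),\nonumber\\
 V_4&=2(J_1\cdot J_3)J_2-(J_1\cdot J_2)J_3-(J_2\cdot J_3)J_1.
\label{eq:vertices}
\end{align}
Up to a constant, $A_n=\eps_n\cdot\hat J_{0,n-1}$.

We attach each momentum to the current which carries it.
Define the matrices $K^{\mu\nu}$ and $M^{\mu\nu}$ by $K^{\mu\nu}_{ij}=P^\mu_{ij}J^\nu_{ij}$ and $M^{\mu\nu}=J^\mu J^\nu$.
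Then
\begin{align}
 \hat J^\mu={}&K^\rho{}_\rho J^\mu-J^\mu K^\rho{}_\rho+2J_\rho K^{\rho\mu}-2K^{\rho\mu}J_\rho+K^{\mu\rho}J_\rho-J_\rho K^{\mu\rho}\nonumber\\
 &+2M^{\rho\mu}J_\rho-M^\rho{}_\rho J^\mu-M^{\mu\rho}J_\rho .
\end{align}
Every term is an ordinary matrix product.
Thus the components of $J$, $K$ and $M$ satisfy a system of the form of eq.~(\ref{eq:system}).
The argument is not specific to gluons.

\begin{theorem}
\label{thm:upper}
Fix the space-time dimension, a finite set of fields and a finite set of cyclic-ordered vertices of valency at least three, polynomial in the momenta.
Let the external wave functions and the propagators be arbitrary, each available at cost $O(1)$.
Then the cyclic-ordered $n$-point tree amplitude and all currents $J_{ij}$ can be computed exactly at cost $O(n^{\omega+\delta})$ for every $\delta>0$.
In particular, the cost is $O(n^{9/4+\delta})$.
\end{theorem}

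\begin{proof}
Consider a vertex of valency $r+1$.
We eliminate the last momentum by momentum conservation and expand in components.
The contribution to a component of $\hat J_{ij}$ is then a linear combination of boundedly many terms
\begin{equation}
 \sum_{i=k_0<\dots<k_r=j}\;\prod_{l=1}^r m_l(P_{k_{l-1}k_l})\,J^{a_l}_{k_{l-1}k_l}=(B_1B_2\cdots B_r)_{ij}.
\end{equation}
Here $m_l$ is a monomial, $a_l$ is a field component and $(B_l)_{ij}=m_l(P_{ij})J^{a_l}_{ij}$.
Take as the matrices $U^a$ all components of $J$, all $B_l$ and all partial products $B_1\cdots B_l$ which occur.
Their number is independent of $n$.
For $l\ge2$ the entry $(B_1\cdots B_l)_{ij}$ is a component of $S_{ij}$.
From these entries we obtain in turn $\hat J_{ij}$, $J_{ij}$ and $(B_l)_{ij}$ at cost $O(1)$.
Lemma~\ref{lem:valiant} applies.
\end{proof}

\section{The optimal exponent}
\label{sect:lower}

The Berends--Giele recursion and the algorithm above make no use of relations among the propagators.
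Both compute the sum of the diagrams for arbitrary values of the $w_{ij}$.
For this task the exponent $\omega$ cannot be improved.
Note that the $w_{ij}$ are in fact independent if the space-time dimension is at least $n-1$.
For the scalar amplitude in unspecified dimension the following bound therefore applies to all circuits.

\begin{theorem}
\label{thm:lower}
Let $n\ge18$ and $m=\lfloor n/6\rfloor-1$, and let the $w_{ij}$ be independent inputs.
At least $m^\omega/6$ operations are needed to compute
\begin{enumerate}
\item[(i)] $\Phi^{(3)}_n$, or $\Phi^{(4)}_n$ for even $n$;
\item[(ii)] the four-dimensional gluon sum $\eps_n\cdot\hat J_{0,n-1}$ for even $n$, with alternating helicities and common reference spinors.
\end{enumerate}
\end{theorem}

We recall that the rank of a trilinear form is the least number of products $\ell_1(a)\ell_2(b)\ell_3(c)$ of linear forms needed to write it.
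A form has border rank at most $r$ if it is a limit of forms of rank at most $r$.
By Bini's theorem, the form $\sum_{i,j,k=1}^m a_{ij}b_{jk}c_{ki}$ has border rank at least $m^\omega$ \cite{BCS}.
We also need the following variant of Strassen's elimination of divisions \cite{Strassen}.

\begin{lemma}
\label{lem:rank}
Let a polynomial $g(w)$ be computed with $L$ operations.
For every point $w_0$, the coefficient $T(a,b,c)$ of $t_1t_2t_3$ in $g(w_0+t_1a+t_2b+t_3c)$ has border rank at most $6L$.
\end{lemma}

\begin{proof}
Suppose first that no division by zero occurs at $w_0$.
We expand each intermediate result $f$ modulo $t_1^2,t_2^2,t_3^2$ and call the coefficients $f_0,f_a,\dots,f_{bc},\dots,f_{abc}$.
For a product,
\begin{equation}
 (fh)_{bc}=f_0h_{bc}+f_{bc}h_0+f_bh_c+f_ch_b .
\end{equation}
For a quotient we solve the same identity for $f_{bc}$.
Hence all coefficients of type $bc$ lie in the span of at most $2L$ products $\ell_2(b)\ell_3(c)$.
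The same holds for the types $ab$ and $ac$.

By the product rule and induction, every coefficient of type $abc$ is a sum of these $6L$ products, each multiplied by a linear form in the remaining variable.
So $T$ has rank at most $6L$.
The points $w_0$ considered so far are dense, and $T$ is continuous in $w_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
(i) Let $p\in\{3,4\}$ and $h=2m+2$, so that $n\ge3h$.
We apply Lemma~\ref{lem:rank} to $\Phi^{(p)}_n$ at the point where all $w_{ij}=1$.
We restrict $a$, $b$ and $c$ to the following diagonals, with $1\le i,j,k\le m$:
\begin{align}
 a_{ij}&:\ (2i+p-3,\;h+2j),\nonumber\\
 b_{jk}&:\ (h+2j,\;2h+2k+1),\\
 c_{ki}&:\ (2i,\;2h+2k+1).\nonumber
\end{align}
The coefficient of $a_{i'j}b_{j'k}c_{k'i}$ in $T$ counts the dissections which contain these three diagonals.
It vanishes unless $i\le i'$, $j\le j'$ and $k\le k'$, because otherwise two of the diagonals cross.
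We now rescale
\begin{equation}
 a_{ij}\to t^{i-j}a_{ij},\qquad b_{jk}\to t^{j-k}b_{jk},\qquad c_{ki}\to t^{k-i}c_{ki}.
\end{equation}
The above monomial acquires the factor $t^{(i'-i)+(j'-j)+(k'-k)}$.
For $t\to0$ only the terms with $i=i'$, $j=j'$ and $k=k'$ survive.

In these terms the three diagonals bound a triangle if $p=3$.
If $p=4$, they bound a quadrilateral together with the edge $(2i,2i+1)$.
The three outer polygons are dissected independently.
Each has at least one dissection, since for $p=4$ each has an even number of vertices.
The coefficient is therefore a product of three positive numbers, one for each diagonal, which we absorb into the variables.
We arrive at $\sum a_{ij}b_{jk}c_{ki}$.
Restrictions, rescalings and limits do not increase the border rank, hence $6L\ge m^\omega$.

(ii) For fixed generic spinors, Lemma~\ref{lem:rank} bounds the border rank of the corresponding form $T$ by $6L$.
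By continuity the bound holds wherever the polarisation vectors are finite.
It also holds in the limit $(\lambda_i,\tilde\lambda_i)\to(\sigma\lambda_i,\sigma\tilde\lambda_i)$ with $\sigma\to0$.
This limit leaves the polarisation vectors unchanged and removes all three-gluon vertices.

With common reference spinors $q,\tilde q$ we have $\eps_i^\pm\cdot\eps_j^\pm=0$ and, up to an overall sign,
\begin{equation}
 \eps_i^+\cdot\eps_j^-=\frac{[i\tilde q]}{\langle qi\rangle}\,\frac{\langle qj\rangle}{[j\tilde q]} .
\end{equation}
After extracting one non-zero factor for each leg, we may replace $\eps_i^\pm$ by fixed null vectors $e_\pm$ with $e_+\cdot e_-=1$.
Eq.~(\ref{eq:vertices}) gives $V_4(e_\pm,e_\mp,e_\pm)=-2e_\pm$.
By induction, currents with an even number of gluons vanish, and the other currents are proportional to the vector $e_\pm$ of their first gluon.
Each vertex thus contributes a factor $-2$.
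The limit is a non-zero multiple of $\Phi_n^{(4)}$, and the argument for (i) applies.
\end{proof}

\section{Closed formulae}
\label{sect:formulae}

From now on $A_n$ is the physical four-dimensional gluon helicity amplitude, viewed as a rational function of the spinors.
By section~\ref{sect:rules}, it is a polynomial of degree $O(n)$ in the $\eps_i$, $x_i$ and $w_{ij}$ with a circuit of polynomial size.
A polynomial of degree $d$ with a circuit of size $S$ has a formula of size $(Sd)^{O(\log d)}$ \cite{Hyafil,VSBR}.
Hence $A_n$ has a formula of size $n^{O(\log n)}$ for every helicity configuration.

The Parke--Taylor formula \cite{PT} raises the hope for something much shorter.
The next theorem shows that a short formula for all helicities would shorten every arithmetic computation of polynomial degree.

\begin{theorem}
\label{thm:universal}
Let $f(y)\neq0$ be a polynomial in at most $S$ variables, of degree at most $S$, with a division-free circuit of size $S$.
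Then there are integers $n,\rho\le S^{O(1)}$, a helicity configuration and a family of complex four-dimensional on-shell kinematics, with spinors affine-linear in parameters $s_e$, such that
\begin{equation}
 f(y)=\lim_{t\to0}\,t^\rho A_n\big|_{s_e=t/z_e}.
\end{equation}
Each $z_e$ is a non-zero constant or a non-zero multiple of one of the variables $y_j$.
\end{theorem}

The proof has four steps.
We write $f$ as a sum over labellings of a tree and turn these into sets of non-crossing diagonals.
We then put the diagonals on shell and evaluate the residue.

\paragraph{Step 1: Labelled trees.}
Consider a rooted tree in which every inner node has a left and a right child.
Each node $\nu$ has a finite set of labels $I_\nu\subset\frac14\mathbb Z$.
A choice of one label $a_\nu\in I_\nu$ for each node is called admissible if
\begin{equation}
\label{eq:admissible}
 b>a-\tfrac13,\qquad c>b-\tfrac13,\qquad a>c-\tfrac13
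\end{equation}
at each inner node.
Here $a$, $b$ and $c$ are the labels of the node, its left child and its right child.
We call the tree rigid if at each inner node one fixed member of the triple $(a,b,c)$ determines the other two through eq.~(\ref{eq:admissible}).
We set
\begin{equation}
 E(u)=\sum_{\text{admissible}}\;\prod_\nu u_{\nu,a_\nu}.
\end{equation}
Sums over labellings of a tree are a known way to encode circuits \cite{Durand}.
We need the special constraints in eq.~(\ref{eq:admissible}) and rigidity.

\begin{lemma}
\label{lem:tree}
There are $N\le S^{O(1)}$ and a rigid tree with $S^{O(1)}$ nodes and labels in $[0,N+1]$, such that $f$ is obtained from $E$ by setting each $u_{\nu,a}$ to a non-zero constant or a variable $y_j$.
\end{lemma}

\begin{proof}
By \cite{VSBR}, $f$ has a circuit of size $S^{O(1)}$ in which $O(\log S)$ layers of binary products alternate with linear combinations.
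Thus $f$ is the first component of a vector $v_H\in\mathbb C[y]^N$, where $N\le S^{O(1)}$, $H=O(\log S)$ and
\begin{equation}
\label{eq:layers}
 v_0=(1,y_1,y_2,\dots,0,\dots,0),\qquad v_{l+1}=(C_lv_l)\odot(C'_lv_l).
\end{equation}
The matrices $C_l,C'_l$ are constant and $\odot$ is the componentwise product.
By Gaussian elimination with neighbouring rows and columns, every $N\times N$ matrix is a product of $O(N^3)$ bidiagonal matrices.
Unfolding eq.~(\ref{eq:layers}) gives an expression with $O(2^HN^3)=S^{O(1)}$ operations.
Each operation is a product $\odot$ or a multiplication with a bidiagonal matrix.

Let $V_\nu(a)$ be the sum over the admissible labellings of the subtree at $\nu$ with $a_\nu=a$, and let $V_\nu(a)=0$ for $a\notin I_\nu$.
We realise each vector of the unfolded expression as some $V_\nu$.
All label sets are cut off to $[0,N+1]$, and all weights not specified are $1$.
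A leaf with integer labels and suitable weights realises $v_0$.
If a node and its two children have integer labels, eq.~(\ref{eq:admissible}) forces $a=b=c$.
This realises $\odot$.

For the bidiagonal matrices let $\Lambda$ be one of the lattices $\mathbb Z$ and $\mathbb Z+\frac12$, and let $\Lambda'$ be the other.
Suppose that a node $\nu'$ has labels in $\Lambda'$.
We add two inner nodes.
\begin{itemize}
\item The node $\tau$ has labels in $\frac12\mathbb Z+\frac14$.
Its left child is a new leaf with labels in $\Lambda'$ and its right child is $\nu'$.
Eq.~(\ref{eq:admissible}) gives $a-\frac13<b\le c<a+\frac13$.
Hence $b=c$ is the point of $\Lambda'$ at distance $\frac14$ from $a$.
\item The node $\nu$ has labels in $\Lambda$.
Its left child is a new leaf with labels in $\Lambda$ and its right child is $\tau$.
Eq.~(\ref{eq:admissible}) gives $a\le b<a+\frac23$.
Hence $b=a$ and $c=a\pm\frac14$.
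\end{itemize}
At both nodes the label of $\tau$ determines the triple, so the tree stays rigid. We obtain
\begin{equation}
 V_\nu(a)=u_{\tau,a-1/4}\,V_{\nu'}(a-\tfrac12)+u_{\tau,a+1/4}\,V_{\nu'}(a+\tfrac12).
\end{equation}
Two such steps, the second being a pure shift by $\pm\frac12$, realise any upper or lower bidiagonal matrix.
Finally we give the root the label set $\{1\}$ and delete all labels of weight zero.
Since $f\ne0$, no label set becomes empty.
\end{proof}

\paragraph{Step 2: Non-crossing diagonals.}
Let $\rho$ be the number of nodes.
We assign a real interval $[l_\nu,r_\nu]$ to each node.
The intervals of the leaves have length $N+2$.
For a node $\nu$ with left child $\nu'$ and right child $\nu''$ we require
\begin{equation}
 l_{\nu'}=l_\nu+\tfrac13,\qquad l_{\nu''}=r_{\nu'}+\tfrac13,\qquad r_\nu=r_{\nu''}+\tfrac13 .
\end{equation}
For $a\in I_\nu$ we call the shifted interval $[l_\nu+a,r_\nu+a]$ the chord $e=(\nu,a)$.
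Two chords cross if they are neither nested nor disjoint.
Eq.~(\ref{eq:admissible}) says precisely that the chords of the two children lie side by side, in the right order, inside the chord of the parent.
The two sides of each inequality in eq.~(\ref{eq:admissible}) always differ by at least $\frac1{12}$.
We may therefore move all endpoints by less than $\frac1{100}$ to make them distinct.

For a leaf $\nu$ we call the middle third of $[l_\nu+N+1,r_\nu]$ its core.
All shifts lie in $[0,N+1]$.
Hence the core lies inside every chord of $\nu$ and of its ancestors, and outside every other chord.

\begin{lemma}
\label{lem:chords}
A set of pairwise non-crossing chords has at most $\rho$ elements.
Those with $\rho$ elements are exactly the admissible labellings.
\end{lemma}

\begin{proof}
Two chords of the same node cross, because their relative shift is smaller than their length.
So a non-crossing set has at most one chord for each node.
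Suppose that it has exactly one.
The chords of a parent and a child share a core, so they are nested, and the child's chord is the shorter one.
Each of two sibling chords contains a core which the other misses, so they are disjoint and in the right order.
This is eq.~(\ref{eq:admissible}).
Conversely, eq.~(\ref{eq:admissible}) implies that any two chosen chords are nested or disjoint.
\end{proof}

We now mark all endpoints of chords, two points in each core and one last point to the right of all the others.
We close the line to a circle and place two gluons between any two consecutive marked points.
This defines a polygon with $n\le S^{O(1)}$ sides.
The marked points are the dual points $x_i$ with even $i$, and the chords are diagonals without common endpoints.
In each core, the two gluons between its two marked points get negative helicity.
So does one gluon next to the last marked point.
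All other gluons get positive helicity.

\paragraph{Step 3: Kinematics.}
We need momenta for which the chords, and no other diagonals, are light-like.
We use momentum twistors \cite{Hodges}.
Four-vectors are $2\times2$ matrices with $P^2=\det P$.
Each gluon has a pair $Z_i=(\lambda_i,\mu_i)\in\mathbb C^2\times\mathbb C^2$, and $x_i$ is defined by
\begin{equation}
 x_i\lambda_i=\mu_i,\qquad x_i\lambda_{i+1}=\mu_{i+1}.
\end{equation}
Then $p_i\lambda_i=0$, so $p_i$ is light-like with holomorphic spinor $\lambda_i$.
Momentum is conserved, and $\tilde\lambda_i$ is linear in $\mu_{i-1},\mu_i,\mu_{i+1}$.

We fix a spinor $\lambda_i$ for each gluon and a spinor $\lambda_e$ for each chord, no two of them proportional.
For each chord $e=(i,j)$ we impose
\begin{equation}
\label{eq:onshell}
 P_e\lambda_e=0,\qquad P_e=x_j-x_i .
\end{equation}
This is a linear relation among $\mu_i,\mu_{i+1},\mu_j,\mu_{j+1}$ with four non-zero scalar coefficients.
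Different chords involve disjoint sets of gluons.
Consequently, any set of $\mu$'s which does not contain all four members of one relation is unconstrained.

Choose a generic solution of eq.~(\ref{eq:onshell}).
As any three $\mu$'s are unconstrained, all $p_i$ and all $P_e$ are non-zero.
If a diagonal $(i,j)$ is not a chord, then $\mu_i,\mu_{i+1},\mu_j,\mu_{j+1}$ are unconstrained.
So are $x_i$ and $x_j$, and hence $P_{ij}^2\neq0$.

Each $P_e$ has rank one, so there is a matrix $q_e$ with $\det(P_e+sq_e)=s$ for all $s$.
We move the right endpoint of $e$ by $s_eq_e$, adjusting the $\mu$'s of the two adjacent gluons.
This gives an affine-linear family $Z(s)$ of on-shell kinematics.
The propagator of the chord $e$ is $1/s_e$, and all other propagators are regular at $s=0$.

\paragraph{Step 4: The residue.}
Let all $s_e$ be of order $t$.
By Lemma~\ref{lem:chords}, the pole of $A_n$ in $t$ has order at most $\rho$, and the coefficient of $t^{-\rho}$ is a sum over admissible labellings.
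A labelling cuts the polygon into $\rho+1$ faces: one just inside each chosen chord, and one outer face.
By tree-level factorisation, it contributes $\prod_e 1/s_e$ times the product of the on-shell amplitudes of the faces, summed over the helicities on the chords.
Conventions may add a non-zero constant for each chord.

Every face has more than four legs.
None of its diagonals is a chord, again by Lemma~\ref{lem:chords}, so its amplitude is regular.
At such a point, amplitudes with fewer than two negative helicities vanish.
Those with exactly two negative helicities, on legs $g$ and $g'$, are given up to a constant by \cite{PT,BG}
\begin{equation}
\label{eq:PT}
 \frac{\langle gg'\rangle^4}{\prod_k\langle k,k+1\rangle}.
\end{equation}
This is non-zero, because no two of our spinors are proportional.

The tree has $(\rho+1)/2$ leaves, so there are $\rho+2$ external gluons of negative helicity.
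Each chord has negative helicity in exactly one of its two faces.
In total the $\rho+1$ faces have $2(\rho+1)$ negative helicities, and a non-zero term must have exactly two in each face.
There is exactly one such assignment.
The face of a leaf contains two external negative helicities, so its chord is positive there and negative in the next face.
The face of an inner node contains no external negative helicity.
It receives two from the children, so its own chord is again positive.
The outer face receives one from the root and contains one external negative helicity.

Each labelling therefore contributes a single product of the non-zero factors in eq.~(\ref{eq:PT}).
The factor of a leaf depends on one label only, and so does that of the outer face.
The factor of an inner node depends on three labels, but by rigidity it is a function of one of them.
The product thus has the form $\prod_\nu\kappa_{\nu,a_\nu}$ with non-zero constants $\kappa_e$.
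We conclude that, for independent variables $u_e$,
\begin{equation}
\label{eq:limit}
 \lim_{t\to0}\,t^\rho A_n\big|_{s_e=t\kappa_e/u_e}=E(u).
\end{equation}
Together with Lemma~\ref{lem:tree} this proves Theorem~\ref{thm:universal}. \qed

\medskip
Let us draw the consequences for closed formulae.
The class VP consists of the families of polynomials with polynomial degree and circuits of polynomial size.
It contains the class VF of families with formulae of polynomial size.
It also contains the class VBP of families which are determinants of polynomial size with affine-linear entries.
Both inclusions are conjectured to be strict.

\begin{corollary}
\label{cor:formulae}
Consider expressions in the spinor components which represent the four-dimensional amplitudes $A_n$ for all $n$ and all helicities. Divisions and spurious poles are allowed.
\begin{enumerate}
\item[(i)] There are no such formulae of polynomial size and bounded depth, even if sums and products may have any number of terms.
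\item[(ii)] If there are such formulae of polynomial size, then $\mathrm{VP}=\mathrm{VF}$.
\item[(iii)] If each $A_n$ is a ratio of two determinants of polynomial size, whose entries are formulae of polynomial size, then $\mathrm{VP}=\mathrm{VBP}$.
\end{enumerate}
\end{corollary}

\begin{proof}
Assume that the expressions exist.
Let $\mathcal C$ be, respectively, the class of families with division-free formulae of polynomial size and bounded depth, the class VF, or the class VBP.
Members of $\mathcal C$ have polynomial degree.
The class is closed under substitution and under sums and products of polynomially many terms.
By interpolation it is also closed under extracting the coefficient of a power of one variable, and hence under taking homogeneous parts.
We will use these operations a bounded number of times.

Each $\tilde\lambda_i$ is a rational expression of bounded size in the twistors.
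Bringing everything to a common denominator gives $A_n=G(Z)/H(Z)$ with $G,H\in\mathcal C$.
For bounded depth this is done level by level.
General formulae are first balanced to logarithmic depth, which is possible in the presence of divisions \cite{Brent}.
In a determinant we clear the denominators row by row.

The polynomial $H$ may vanish on the family $Z(s)$.
Choose $Z^*$ with $H(Z(0)+Z^*)\neq0$ and substitute $Z=Z(s)+\eta Z^*$.
Let $H_1(s)$ be the first non-zero coefficient of $H$ in $\eta$, and let $G_1(s)$ be the coefficient of the same power in $G$.
The amplitude is regular at $Z(s)$ for generic $s$, so $A_n(Z(s))=G_1(s)/H_1(s)$.

Let $G_2$ and $H_2$ be the lowest homogeneous parts of $G_1$ and $H_1$.
Eq.~(\ref{eq:limit}) shows that $G_2(s)/H_2(s)$ equals $E$ evaluated at $u_e=\kappa_e/s_e$.
Put $U=\prod_eu_e$ and substitute the monomials $s_e=\kappa_eU/u_e$.
Since $H_2$ is homogeneous, it remains non-zero.
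Since $E$ is homogeneous of degree $\rho$, we find $E(u)=U^\rho G_2/H_2$.
Thus $E=G_3/H_3$ with $G_3,H_3\in\mathcal C$.

We remove the last division as in \cite{Strassen}.
Choose a point $u^*$ with $H_3(u^*)\ne0$ and normalise to $H_3(u^*)=1$.
Then $E$ is the part of degree at most $\rho$ in $u-u^*$ of
\begin{equation}
 G_3\sum_{j=0}^\rho(1-H_3)^j .
\end{equation}
Hence $E\in\mathcal C$ and $f\in\mathcal C$.
As $f$ may run through any family in VP, we have $\mathrm{VP}\subseteq\mathcal C$.
This proves (ii) and (iii).
In case (i) it contradicts the theorem of Limaye, Srinivasan and Tavenas \cite{LST}: in characteristic zero, iterated matrix multiplication, which belongs to VP, has no circuits of polynomial size and bounded depth.
\end{proof}

\section{Conclusions}

We have shown that cyclic-ordered tree amplitudes can be computed exactly with $O(n^{9/4+\delta})$ operations instead of $O(n^3)$.
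For independent propagators the exponent of the scalar and gluon sums equals $\omega$, whatever its value turns out to be.
Four-dimensional gluon amplitudes have closed formulae of quasi-polynomial size, and they contain every family in VP as a factorisation limit.
The simplicity of the Parke--Taylor formula therefore does not extend to all helicities.

These results are asymptotic.
We make no claim about running times at collider multiplicities or about rounding errors.
Theorem~\ref{thm:lower} does not exclude a faster algorithm which exploits the relations among the propagators in a fixed dimension.
Whether such an algorithm exists remains open.

\begin{thebibliography}{99}
\bibitem{Weinzierl} S.~Weinzierl, \emph{Feynman Diagrams}, arXiv:2501.08354.
\bibitem{BG} F.~A.~Berends and W.~T.~Giele, Nucl.\ Phys.\ B 306 (1988) 759.
\bibitem{Frederix} R.~Frederix, V.~Hirschi, L.~Huber, S.~Iravanian, B.~Ruijl and T.~Vitos, \emph{pyAmpliCol: fast tree-level matrix elements}, arXiv:2610.10729.
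\bibitem{BCFW} R.~Britto, F.~Cachazo, B.~Feng and E.~Witten, Phys.\ Rev.\ Lett.\ 94 (2005) 181602.
\bibitem{Valiant} L.~G.~Valiant, J.\ Comput.\ Syst.\ Sci.\ 10 (1975) 308.
\bibitem{Okhotin} A.~Okhotin, Theor.\ Comput.\ Sci.\ 516 (2014) 101.
\bibitem{Afshani} P.~Afshani et al., \emph{Compatible Triangulations of Simple Polygons}, arXiv:2603.01282.
\bibitem{Zhang} Y.~Zhang, \emph{Color Sums, Helicity, and the Complexity of Gluon and Graviton Tree Amplitudes}, arXiv:2612.05160.
\bibitem{OpenAI} OpenAI, \emph{An Upper Bound of 9/4 for the Matrix Multiplication Exponent}, preprint (2026), github.com/openai/math.
\bibitem{Dogan} M.~L.~Do\u{g}an, V.~Lysikov, K.~Sakabe and M.~Walter, \emph{Tensor value and the 9/4 bound for matrix multiplication}, arXiv:2611.09716.
\bibitem{BCS} P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi, \emph{Algebraic Complexity Theory}, Springer (1997), chapters 15 and 20.
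\bibitem{Strassen} V.~Strassen, J.\ Reine Angew.\ Math.\ 264 (1973) 184.
\bibitem{Hyafil} L.~Hyafil, SIAM J.\ Comput.\ 8 (1979) 120.
\bibitem{VSBR} L.~G.~Valiant, S.~Skyum, S.~Berkowitz and C.~Rackoff, SIAM J.\ Comput.\ 12 (1983) 641.
\bibitem{PT} S.~J.~Parke and T.~R.~Taylor, Phys.\ Rev.\ Lett.\ 56 (1986) 2459.
\bibitem{Durand} A.~Durand, M.~Mahajan, G.~Malod, N.~de Rugy-Altherre and N.~Saurabh, \emph{Homomorphism polynomials complete for VP}, Proc.\ FSTTCS 2014.
\bibitem{Hodges} A.~Hodges, JHEP 05 (2013) 135.
\bibitem{Brent} R.~P.~Brent, J.\ ACM 21 (1974) 201.
\bibitem{LST} N.~Limaye, S.~Srinivasan and S.~Tavenas, \emph{Superpolynomial lower bounds against low-depth algebraic circuits}, Proc.\ FOCS 2021.
\end{thebibliography}

\end{document}
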